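\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[The exact perturbation range above the critical density]{The exact perturbation range for Fourier uniqueness and interpolation above the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the nodes of a Fourier interpolation formula can be moved when their density exceeds the critical one. Consider separated perturbations $\pm\sqrt{(n+\eps_n)/A}$, $A>1$, with $|\eps_n|\le L_j$ for $2^j\le n<2^{j+1}$. Under a mild growth assumption on $L_j$, all of them are Fourier uniqueness sets for the Schwartz space if and only if the arithmetic means of $(L_j)$ do not tend to infinity. All of them carry interpolation formulae if and only if these means are bounded. The same criteria hold for every pair of conjugate exponents. We also prove that the supercritical pairs of Kulikov, Nazarov and Sodin tolerate the removal of $O(\log r)$ points from $[-r,r]$, and that this order is optimal at every supercritical density. In particular, Beurling--Malliavin density does not govern Fourier uniqueness.
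\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For which sets $\Lambda,M\subset\R$ can a function $f$ be reconstructed from its values on $\Lambda$ and the values on $M$ of its Fourier transform
\[
\wh f(\xi)=\int_\R f(x)e^{-2\pi i x\xi}\dd x\,?
\]
The question has a qualitative and a quantitative form. We call $(\Lambda,M)$ a \emph{uniqueness pair} if the only Schwartz function with $f|_\Lambda=0$ and $\wh f|_M=0$ is $f=0$. We say that a pair of discrete sets \emph{carries an interpolation formula} if, for each $x\in\R$, there are coefficients $a_\lambda(x)$, $b_\mu(x)$, of at most polynomial growth in $\lambda$ and $\mu$, such that
\begin{equation}\label{eq:formula}
f(x)=\sum_{\lambda\in\Lambda}f(\lambda)a_\lambda(x)+\sum_{\mu\in M}\wh f(\mu)b_\mu(x)\qquad\text{for all }f\in\Sw(\R).
\end{equation}

Radchenko and Viazovska \cite{RV} used modular forms to find such a formula for even functions, with nodes $\sqrt n$. Ramos and Sousa \cite{RS} then asked which displacements of the nodes a formula of this kind can withstand. They showed that $\sqrt n$ may be replaced by $\sqrt{n+\eps_n}$ when $\eps_n$ is small and decays roughly like $n^{-5/4}$. Three further developments bear on our subject.

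\begin{enumerate}
\item Following a uniqueness theorem for powers of integers in \cite{RS1}, Kulikov, Nazarov and Sodin \cite{KNS} identified the critical density. Let $1<p,q<\infty$, $1/p+1/q=1$, and let $\Lambda=(\lambda_n)$, $M=(\mu_n)$ be increasing and unbounded in both directions. They proved that $(\Lambda,M)$ carries an interpolation formula if it is \emph{supercritical}, meaning that
\begin{equation}\label{eq:KNS}
\limsup_{|n|\to\infty}|\lambda_n|^{p-1}(\lambda_{n+1}-\lambda_n)\le\alpha,\qquad
\limsup_{|n|\to\infty}|\mu_n|^{q-1}(\mu_{n+1}-\mu_n)\le\beta
\end{equation}
for some $\alpha,\beta>0$ with $\alpha^{1/p}\beta^{1/q}<1/2$. They also proved non-uniqueness below this threshold.
\item Lysen \cite{Ly1} studied critical and asymmetric versions of \eqref{eq:KNS}. In higher dimensions, Ramos and Stoller \cite{RSt} obtained perturbation results and Adve \cite{Adve} obtained density criteria.
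\item Berghaus, Bondarenko, Radchenko, Seip and Sun \cite{BBRSS} found non-uniqueness pairs with arbitrarily large apparent excess over the Radchenko--Viazovska pair. Bondarenko and Seip \cite{BS} showed that uniqueness can fail for supercritical pairs if $f$ and $\wh f$ are only assumed integrable.
\end{enumerate}

The two halves of the theorem in \cite{KNS} have hypotheses of different kinds. As its authors point out, non-uniqueness only requires small asymptotic densities, whereas \eqref{eq:KNS} constrains every single gap. For band-limited functions no such constraint is needed. By Redheffer's form \cite{Red} of the Beurling--Malliavin theorem \cite{BM}, the sequence $(n+\eps_n)$ has the same radius of completeness as $\Z$ as soon as $\sum|\eps_n|/n^2<\infty$ and $\eps_n=o(n)$. One might therefore expect oversampled Fourier uniqueness pairs to tolerate very large perturbations. We find the exact condition, and it is much more restrictive.

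\subsection{The perturbation theorem}
Fix conjugate exponents $1<p,q<\infty$ and constants $A,B>0$, and put
\[
u(x)=A\sgn(x)|x|^p,\qquad v(\xi)=B\sgn(\xi)|\xi|^q .
\]
The unperturbed nodes are the points where $u$, respectively $v$, is a nonzero integer. They form a supercritical pair exactly when
\begin{equation}\label{eq:super}
\tau:=\tfrac12(pA)^{1/p}(qB)^{1/q}>1.
\end{equation}
For $p=q=2$ they are $\pm\sqrt{n/A}$ and $\pm\sqrt{n/B}$, and \eqref{eq:super} reads $AB>1$.

Let $\Delta_j=\{t\in\R:2^j\le|t|<2^{j+1}\}$. Throughout, $L=(L_j)_{j\ge0}$ is a sequence with $L_j\ge1$, not necessarily monotone. An \emph{$L$-perturbation} is a pair $\Lambda=(\lambda_n)_{n\ne0}$, $M=(\mu_n)_{n\ne0}$ with
\begin{equation}\label{eq:nodes}
u(\lambda_n)=n+\eps_n,\qquad v(\mu_n)=n+\eps_n',
\end{equation}
where $|\eps_n|,|\eps_n'|\le L_j$ for $n\in\Delta_j$, and the sequences $(n+\eps_n)$ and $(n+\eps'_n)$ are separated. Here \emph{separated} means that the mutual distances are bounded below by a positive number. In our main theorem we assume that
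\begin{equation}\label{eq:growth}
L_j=O(2^{\gamma j})\quad\text{for some }0\le\gamma<\min(1/p,1/q).
\end{equation}
This says that $\lambda_n$ and $\mu_n$ move by at most a negative power of $|n|$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:super} and \eqref{eq:growth}.
\begin{enumerate}
\item[(i)] Every $L$-perturbation is a uniqueness pair if and only if
\[
\liminf_{J\to\infty}\frac1J\sum_{j\le J}L_j<\infty .
\]
\item[(ii)] Every $L$-perturbation carries an interpolation formula if and only if
\[
\limsup_{J\to\infty}\frac1J\sum_{j\le J}L_j<\infty .
\]
\end{enumerate}
\end{theorem}

Thus all bounded separated perturbations are admissible, while any tolerance $L_j\to\infty$ allows a counterexample. Increasing $A$ and $B$ changes neither criterion. For comparison, Redheffer's condition reads $\sum2^{-j}L_j<\infty$ in this notation.

The same analysis tells us how many nodes can be lost.

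\begin{theorem}\label{thm:erase}
\begin{enumerate}
\item[(i)] Remove from each member of a supercritical pair a set having $O(\log r)$ points in $[-r,r]$. The remaining pair carries an interpolation formula, and in particular is a uniqueness pair.
\item[(ii)] Let $A,B>0$, $0<\theta<1/4$, and let $\omega(r)\to\infty$ as $r\to\infty$. There is a pair \eqref{eq:nodes} with $|\eps_n|,|\eps_n'|\le\theta$ which fails to be a uniqueness pair after the removal of sets having $O(\omega(r)\log r)$ points in $[-r,r]$.
\end{enumerate}
\end{theorem}

If \eqref{eq:super} holds and $\theta$ is small, the pair in (ii) is supercritical. So the order $\log r$ in (i) is optimal.

\subsection{Missing zeros and decay}
Both theorems come from one mechanism. Suppose that $f$ and $\wh f$ have zeros of supercritical density, except for a shortfall of $L_j$ zeros at the $j$-th dyadic scale. Then their tails can decrease by at most a factor $e^{CL_j}$ on account of that scale, and a factor $e^{cL_j}$ can be achieved.

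Say that $(\Lambda,M)$ has \emph{defect $L$} if $u(\Lambda)$ and $v(M)$ contain separated sets $U$ and $V$ such that
\begin{equation}\label{eq:defect}
\#(U\cap I)\ge|I|-L_j,\quad \#(V\cap I)\ge|I|-L_j\qquad\text{for all $j\ge0$ and all intervals }I\subset\Delta_j .
\end{equation}
An $L$-perturbation has defect $3L$. Let $\Hs$ be the Hilbert space with norm
\[
\|f\|_\Hs^2=\int_\R(1+x^2)|f(x)|^2\dd x+\int_\R(1+\xi^2)|\wh f(\xi)|^2\dd\xi .
\]

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:super}, and let $(\Lambda,M)$ have defect $L$ with $L_j=o(2^j)$.
\begin{enumerate}
\item[(i)] There is $C>0$ such that every nonzero $f\in\Sw(\R)$ with $f|_\Lambda=0$ and $\wh f|_M=0$ satisfies, for some $c_f>0$ and all $J\ge0$,
\[
\int_{|u(x)|>2^J}x^2|f(x)|^2\dd x+\int_{|v(\xi)|>2^J}\xi^2|\wh f(\xi)|^2\dd\xi\ \ge\ c_f\exp\Big(-C\sum_{j\le J+C}L_j\Big).
\]
\item[(ii)] If $\sum_{j\le J}L_j=O(J)$, then \eqref{eq:formula} holds with functions $a_\lambda,b_\mu\in\Hs$ whose norms grow at most polynomially. The series converge in $\Hs$ and uniformly.
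\end{enumerate}
\end{theorem}

In the other direction, one gap per dyadic scale is enough, and it may be placed anywhere.

\begin{theorem}\label{thm:construct}
Let $A,B,\theta>0$ be arbitrary, and let $L$ satisfy \eqref{eq:growth}. For $j\ge j_0$, let $I_j\subset[2^j,2^{j+1})$ be closed intervals with $\inf_j|I_j|/L_j>0$, and put $\Omega=\bigcup_{j\ge j_0}(I_j\cup-I_j)$. Suppose that
\[
\frac1J\sum_{j\le J}L_j\to\infty .
\]
Then there is a real even $f\in\Sw(\R)$ with $f(0)\ne0$ such that both $f\circ u^{-1}$ and $\wh f\circ v^{-1}$ have a zero in every interval of length $\theta$ contained in $(0,\infty)\setminus\Omega$. If $p=q$ and $A=B$, one can take $\wh f=f$.
\end{theorem}

The proof of Theorem \ref{thm:lower} has the same two stages as the uniqueness proof in \cite{KNS}: we first obtain decay of Gaussian type, and then apply the Phragm\'en--Lindel\"of principle. The second stage is essentially theirs. Their first stage uses the Wirtinger inequality on each gap. We replace it by a recursion for the tails of $f$ and $\wh f$, based on a sampling inequality whose constant is exponential in the defect. For Theorem \ref{thm:construct}, we write down a lacunary series with many sign changes and choose the nodes among its zeros.

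\subsection{Applications}
We deduce three further results. There are uniqueness pairs of arbitrarily large density that carry no interpolation formula. Perturbations of size $|n|^\gamma$ preserve uniqueness in a Gelfand--Shilov class whose exponents we determine. Finally, for sets such as the square roots of the squarefree integers, no dilation makes Fourier uniqueness stable under small perturbations.

\subsection{Organization}
Section \ref{sec:prelim} collects background material. Section \ref{sec:positive} proves Theorem \ref{thm:lower}, and Section \ref{sec:negative} proves Theorems \ref{thm:construct} and \ref{thm:main}. Theorem \ref{thm:erase} and the applications are in Section \ref{sec:applications}. Section \ref{sec:comments} describes what the method leaves open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Band-limited functions}
The \emph{spectrum} of a function is the support of its Fourier transform. If $G\in L^2(\R)$ has spectrum in $[-1/2,1/2]$, then $G$ is entire, and Plancherel's theorem gives
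\begin{equation}\label{eq:PP}
\|G(\cdot+iy)\|_2\le e^{\pi|y|}\|G\|_2 .
\end{equation}
We shall need two standard kinds of cutoff.

\begin{lemma}\label{lem:window}
Let $I$ be a bounded interval and $b,d>0$ with $bd\ge2$. There is a function $w$ with spectrum in $[-b,b]$ such that $0\le w\le1$ on $\R$, $w\ge1/2$ on $I$, and $w\le8\cdot2^{-bd}$ at all points at distance at least $d$ from $I$.
\end{lemma}

\begin{proof}
Let $m=\lfloor bd/2\rfloor$, and let $k$ be the probability density proportional to $\sinc^{2m}(bx/m)$, where $\sinc y=\sin(\pi y)/(\pi y)$. Its spectrum lies in $[-b,b]$. The integral of $\sinc^{2m}$ over $|y|\ge1$ is at most $2\pi^{-2m}$, and its integral over $|y|\le1/2$ is at least $(2/\pi)^{2m}$. So $k$ has mass at most $2\cdot4^{-m}$ outside $[-d/2,d/2]$. Take $w=k*\mathbf 1_{I+[-d/2,d/2]}$.
\end{proof}

\begin{lemma}\label{lem:Phi}
For $0<\kappa<1$ there are an even Schwartz function $\Phi$ with compact spectrum and a number $0<\eta\le2^{-1/\kappa}$ such that $0\le\Phi\le1=\Phi(0)$ and
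\[
\Phi(x)\le e^{-|x|^\kappa}\quad(|x|\ge1),\qquad \Phi(x)\ge e^{-|x|^\kappa/8}\quad(|x|\le\eta).
\]
\end{lemma}

\begin{proof}
Fix $\kappa'\in(\kappa,1)$. Let $\chi$ be an even, compactly supported probability density in the Gevrey class of order $1/\kappa'$, so that $|\wh\chi(x)|\le Ce^{-c|x|^{\kappa'}}$. For $K$ large, $\Phi(x)=\wh\chi(Kx)^2$ satisfies the upper bound. The lower bound holds for small $\eta$ because $\Phi(x)=1-O(x^2)$.
\end{proof}

\subsection{Sobolev spaces and uncertainty}
If the points of $Z\subset\R$ are at mutual distances at least $\ell$ and $h\in H^1(\R)$, then
\begin{equation}\label{eq:trace}
\ell\sum_{z\in Z}|h(z)|^2\le2\|h\|_2^2+2\ell^2\|h'\|_2^2 .
\end{equation}
This follows from the fundamental theorem of calculus on each interval $[z,z+\ell]$. The space $\Hs$ embeds compactly in $L^2(\R)$, and its norm controls the uniform norms of $f$ and $\wh f$.

We also use Beurling's uncertainty principle \cite{Hor}: if $f\in L^1(\R)$ and
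\[
\iint_{\R^2}|f(x)\wh f(\xi)|e^{2\pi|x\xi|}\dd x\dd\xi<\infty,
\]
then $f=0$.

\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The constants $c,C>0$ may change from line to line. They may depend on $p,A,B$, on the sequence $L$ and on the given nodes or intervals, but never on the scale under consideration.

\section{Uniqueness and interpolation for pairs with a defect}\label{sec:positive}

In this section we work under the hypotheses of Theorem \ref{thm:lower}. After discarding nodes, we may assume that $u(\Lambda)=U$ and $v(M)=V$.

\subsection{A sampling inequality}
The following is a quantitative and local form of Beurling's sampling theorem. It is proved by the classical method of dividing by a Blaschke product.

\begin{lemma}\label{lem:sampling}
For $\rho>1$ and $\delta>0$ there is $C=C(\rho,\delta)$ with the following property. Let $W>0$ and $D\ge1$. Let $Z$ be a subset of a bounded interval $I$, with mutual distances at least $\delta/W$, such that
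\[
\#(Z\cap I')\ge2\rho W|I'|-D\qquad\text{for all intervals }I'\subset I .
\]
Let $I^-$ be the set of points at distance more than $CD/W$ from $\R\setminus I$. Then every $G\in L^2(\R)$ with spectrum in $[-W,W]$ satisfies
\[
\|G\|_2\le2\|G\|_{L^2(\R\setminus I^-)}+e^{CD}\Big(\frac1W\sum_{z\in Z}|G(z)|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By scaling, we may take $W=1/2$. Since $\rho>1$, we can fix $C_1>1$ with
\[
2C_1-2\rho(C_1-1)+\log C_1\le-1 .
\]
Put $r=C_1D$. We claim that, whenever $[x-r,x+r]\subset I$,
\begin{equation}\label{eq:pointwise}
|G(x)|\le\frac1{4\pi}\int_0^{2\pi}|G(x+re^{i\varphi})|e^{-\pi r|\sin\varphi|}\dd\varphi+e^{2r+4r/\delta}\sum_{z\in Z,\ |z-x|<r}|G(z)| .
\end{equation}
This is obvious for $x\in Z$, so by translation we may assume that $x=0\notin Z$. Let $z_1<\dots<z_n$ be the points of $Z$ in $(-r,r)$, and set
\[
b(\zeta)=\prod_{k=1}^n\frac{r(\zeta-z_k)}{r^2-z_k\zeta}.
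\]
Let $O$ be the outer function in $|\zeta|<r$ with boundary modulus $e^{-\pi|\operatorname{Im}\zeta|}$. It is continuous on the closed disc, $|O|\le1$, and $|O(0)|=e^{-2r}$. The residue theorem for $G(\zeta)O(\zeta)/(\zeta b(\zeta))$ gives
\begin{equation}\label{eq:residue}
e^{-2r}|G(0)|\le\frac{|b(0)|}{2\pi}\int_0^{2\pi}|G(re^{i\varphi})|e^{-\pi r|\sin\varphi|}\dd\varphi+\sum_{k=1}^n\frac{|b(0)|}{|z_kb'(z_k)|}|G(z_k)| .
\end{equation}
By the counting hypothesis,
\[
-\log|b(0)|=\int_0^r\#\{k:|z_k|\le s\}\frac{\dd s}s\ge\int_D^r(2\rho s-D)\frac{\dd s}{s}=D\big(2\rho(C_1-1)-\log C_1\big).
\]
Hence $e^{2r}|b(0)|\le e^{-D}\le1/2$. Moreover $|b(0)/z_k|\le1/r$. By separation and the inequality $m!\ge y^me^{-y}$ with $y=2r/\delta$,
\[
r|b'(z_k)|\ge\prod_{l\ne k}\frac{|z_k-z_l|}{2r}\ge(k-1)!\,(n-k)!\Big(\frac\delta{2r}\Big)^{n-1}\ge e^{-4r/\delta}.
\]
Inserting these estimates in \eqref{eq:residue} proves \eqref{eq:pointwise}.

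Now take $C\ge C_1$ and compute $L^2(I^-)$ norms in \eqref{eq:pointwise}. By Minkowski's inequality and \eqref{eq:PP}, the integral term contributes at most $\frac12\|G\|_2$. The sum has $O(r)$ terms, and each $z$ occurs for a set of $x$ of measure at most $2r$. So the second term contributes at most $e^{O(D)}(\sum_Z|G(z)|^2)^{1/2}$. Add the norm of $G$ on $\R\setminus I^-$ and absorb $\frac12\|G\|_2$ in the left-hand side.
\end{proof}

\subsection{A recursion for the tails}
For $t\ge1$, put
\[
X_t=\Big(\frac t{pA}\Big)^{1/p},\qquad Y_t=\Big(\frac t{qB}\Big)^{1/q}.
\]
Then $u(X_t)=t/p$, $v(Y_t)=t/q$, and
\begin{equation}\label{eq:XY}
X_tY_t=\frac t{2\tau},\qquad u'(X_t)=2\tau Y_t,\qquad v'(Y_t)=2\tau X_t .
\end{equation}
Thus, beyond $X_t$, the nominal density of $\Lambda$ exceeds the Nyquist rate for the band $[-Y_t,Y_t]$. Set $\rho=\tau^{1/4}>1$. For $f\in\Hs$, define the tail and the local sample size by
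\begin{align*}
T_f(t)^2&=\int_{|x|>X_t}\frac{x^2}{X_t^2}|f(x)|^2\dd x+\int_{|\xi|>Y_t}\frac{\xi^2}{Y_t^2}|\wh f(\xi)|^2\dd\xi,\\
S_f(t)^2&=\sum_{X_{t/\rho}\le|\lambda|\le X_{\rho^2t}}|f(\lambda)|^2+\sum_{Y_{t/\rho}\le|\mu|\le Y_{\rho^2t}}|\wh f(\mu)|^2,
\end{align*}
where $\lambda\in\Lambda$ and $\mu\in M$. The function $T_f$ is nonincreasing.

Fix $C_0$ so that, for large $t$, the images under $u$ and $v$ of the two ranges of summation are covered by the blocks $\Delta_j$ with $|j-\log_2t|\le C_0$. Put
\[
D(t)=\sum_{|j-\log_2t|\le C_0}L_j ,
\]
so that $D(t)=o(t)$.

\begin{proposition}\label{prop:step}
There are $C,c,t_*>0$ such that, for all $t\ge t_*$ and $f\in\Hs$,
\[
T_f(t)\le e^{CD(t)}\big(T_f(\rho t)+S_f(t)\big)+Ce^{-ct}\|f\|_2 .
\]
\end{proposition}

\begin{proof}
Let $I_0=[X_t,X_{\rho t}]$, $I=[X_{t/\rho},X_{\rho^2t}]$, $Z=\Lambda\cap I$ and $W=\rho^2Y_t$. By \eqref{eq:XY}, on $I$ we have $u'\lesssim W$ and
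\[
u'\ge2\tau Y_{t/\rho}\ge2\rho^3Y_t=2\rho W .
\]
In view of \eqref{eq:defect}, the set $Z$ satisfies the hypotheses of Lemma \ref{lem:sampling} with $D=D(t)$ and with $\delta$ independent of $t$.

Write $f=g+h$, where $\wh g=\wh f\,\mathbf 1_{[-Y_{\rho t},Y_{\rho t}]}$. Plancherel's theorem and \eqref{eq:trace} give
\begin{equation}\label{eq:high}
\|h\|_2^2+\frac1W\sum_{z\in Z}|h(z)|^2\lesssim T_f(\rho t)^2 .
\end{equation}
Let $d\asymp X_t$ be half the distance from $I_0$ to $\R\setminus I$. Apply Lemma \ref{lem:window} to $I_0$, with this $d$ and $b=(\rho^2-\rho)Y_t$, and let $w$ be the resulting function. Note that $bd\asymp t$. The function $G=gw$ has spectrum in $[-W,W]$.

Since $D(t)/W=o(X_t)$, for large $t$ the set $I^-$ contains the $d$-neighbourhood of $I_0$. Hence
\[
\|G\|_{L^2(\R\setminus I^-)}\lesssim e^{-ct}\|f\|_2 .
\]
Also $|G|\le|f|+|h|$ on $\R$, and $|f|\le2|G|+|h|$ on $I_0$. Lemma \ref{lem:sampling} and \eqref{eq:high} now yield
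\[
\|f\|_{L^2(I_0)}\le e^{CD(t)}\big(T_f(\rho t)+S_f(t)\big)+Ce^{-ct}\|f\|_2 .
\]
The same argument bounds the norm of $f$ on $-I_0$ and the norms of $\wh f$ on $\pm[Y_t,Y_{\rho t}]$. Finally, $T_f(t)$ is at most $\rho$ times the sum of these four norms and $T_f(\rho t)$.
\end{proof}

We iterate along $t_k=\rho^k$. Fix $k_0$ with $t_{k_0}\ge t_*$, and put $E_k=\exp\big(C\sum_{k_0\le i\le k}D(t_i)\big)$, with $C$ from Proposition \ref{prop:step}. Each $L_j$ occurs in boundedly many of the $D(t_i)$, so
\begin{equation}\label{eq:E}
\log E_k\lesssim\sum_{j\le\log_2t_k+C_0}L_j=o(t_k).
\end{equation}
In particular $\sum_{i\ge k}E_ie^{-ct_i}\lesssim e^{-ct_k/2}$. After renaming $c$, we obtain for all $n>k\ge k_0$
\begin{equation}\label{eq:iterate}
T_f(t_k)\le E_nT_f(t_n)+\sum_{k\le i<n}E_iS_f(t_i)+Ce^{-ct_k}\|f\|_2 .
\end{equation}

\subsection{Functions with Gaussian-type decay}
For such functions only the asymptotic density of the zeros matters. The next argument is a version of the complex-analytic step of \cite{KNS}; see also \cite[Section 3]{Ly2}. We give it in full because our nodes satisfy no gap condition.

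\begin{proposition}\label{prop:gauss}
Let $f\in\Hs$ satisfy $f|_\Lambda=0$, $\wh f|_M=0$ and $T_f(t_k)=O(e^{-ct_k})$ for some $c>0$. Then $f=0$.
\end{proposition}

\begin{proof}
A dilation replaces $(A,B)$ by $(As^p,Bs^{-q})$ and preserves the hypotheses. We may therefore assume that $pA=qB=2\tau$. Let $\alpha_*$ be the supremum of the numbers $\alpha$ for which
\[
f(x)=O(e^{-2\pi\alpha|x|^p})\quad\text{and}\quad\wh f(\xi)=O(e^{-2\pi\alpha|\xi|^q}).
\]
The inequality $|f(x)|^2\le2\|f\|_{L^2(x,\infty)}\|f'\|_2$, together with its analogues on the negative axis and for $\wh f$, shows that $\alpha_*>0$. If $\alpha_*=\infty$, then $f=0$ by Young's inequality and Beurling's theorem. Suppose that $\alpha_*<\infty$.

For $0<\alpha<\alpha_*$, Fourier inversion shows that $f$ is entire and that
\[
|f(x+iy)|\le C_{f,\alpha}\exp\Big(2\pi\sup_{\xi>0}(|y|\xi-\alpha\xi^q)\Big)=C_{f,\alpha}\exp\Big(\frac{2\pi}p(q\alpha)^{1-p}|y|^p\Big).
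\]
Fix $0<\varphi<\pi/(2p)$, and put
\[
k=\frac\pi{2\varphi}>p,\qquad K=\frac{2\pi(q\alpha)^{1-p}\sin^p\varphi}{p\cos p\varphi}.
\]
The function $f(z)e^{-Kz^p}$ is bounded on the rays $\arg z=\pm\varphi$. By the Phragm\'en--Lindel\"of principle it is bounded in the sector between them. Map this sector to a half-plane by $z\mapsto z^k$ and divide by Blaschke factors. For $x>0$ we get
\[
\log|f(x)|\le Kx^p-\sum_{\lambda\in\Lambda,\ \lambda>0}\Gamma(\lambda/x)+O(1),\qquad\Gamma(s)=\log\Big|\frac{1+s^k}{1-s^k}\Big|\ge0 .
\]
By \eqref{eq:defect}, for fixed $0<s_1<s_2$ the interval $(s_1x,s_2x)$ contains at least $(A(s_2^p-s_1^p)-o(1))x^p$ points of $\Lambda$. Approximating $\Gamma$ from below by step functions gives
\[
\liminf_{x\to\infty}x^{-p}\sum_{\lambda>0}\Gamma(\lambda/x)\ge2\tau\int_0^\infty\Gamma(s)s^{p-1}\dd s=\frac{2\pi\tau}p\tan p\varphi .
\]
Here we used $\int_0^\infty w^{\sigma-1}\log\big|\frac{1+w}{1-w}\big|\dd w=\frac\pi\sigma\tan\frac{\pi\sigma}2$ with $\sigma=p/k\in(0,1)$. The negative axis is treated in the same way. Letting $\alpha\uparrow\alpha_*$, we conclude that
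\[
\limsup_{|x|\to\infty}\frac{\log|f(x)|}{2\pi|x|^p}\le-R(\varphi),\qquad R(\varphi)=\frac{\tau\sin p\varphi-(q\alpha_*)^{1-p}\sin^p\varphi}{p\cos p\varphi}.
\]

We claim that $R(\varphi)>\alpha_*$ for some $\varphi$. If $q\alpha_*\ge\sin(\pi/2p)$, then as $\varphi\uparrow\pi/(2p)$ the numerator has a limit at least $\tau-\sin(\pi/2p)>0$, so $R(\varphi)\to\infty$. Otherwise, choose $\varphi<\pi/(2p)$ with $\sin\varphi=q\alpha_*$. Since $\sin p\varphi-\sin\varphi\ge(p-1)\varphi\cos p\varphi$, we have
\[
R(\varphi)=\frac{\tau\sin p\varphi-\sin\varphi}{p\cos p\varphi}>\frac\varphi q\ge\alpha_* .
\]
This proves the claim, so $f$ decays at a rate strictly larger than $\alpha_*$. Interchanging $p$ and $q$, so does $\wh f$. This contradicts the definition of $\alpha_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
(i) Here $S_f=0$. If $E_nT_f(t_n)\to0$ along a subsequence, then \eqref{eq:iterate} gives $T_f(t_k)\lesssim e^{-ct_k}\|f\|_2$ for all $k\ge k_0$, and $f=0$ by Proposition \ref{prop:gauss}. So for $f\ne0$ we have $T_f(t_n)\ge c_f/E_n$ for all large $n$.

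Given a large $J$, take the least $n$ with $t_n\ge(p+q)2^J$. The left-hand side in (i) is at least $T_f(t_n)^2$, and \eqref{eq:E} gives the stated bound. By monotonicity of that left-hand side, decreasing $c_f$ takes care of the remaining $J$.

\smallskip
(ii) Now \eqref{eq:E} gives $E_k\lesssim t_k^K$ for some $K$. For $f\in\Sw(\R)$, put
\[
N(f)^2=\sum_{\lambda\in\Lambda}(1+|u(\lambda)|)^{2K+2}|f(\lambda)|^2+\sum_{\mu\in M}(1+|v(\mu)|)^{2K+2}|\wh f(\mu)|^2 .
\]
Then $S_f(t_i)\lesssim t_i^{-K-1}N(f)$, and $E_nT_f(t_n)\to0$. Hence \eqref{eq:iterate} yields
\begin{equation}\label{eq:apriori}
T_f(t_k)\lesssim N(f)+e^{-ct_k}\|f\|_2\qquad(k\ge k_0,\ f\in\Sw(\R)).
\end{equation}

We claim that $\|f\|_\Hs\lesssim N(f)$ on $\Sw(\R)$. If not, there are $f_m\in\Sw(\R)$ with $\|f_m\|_\Hs=1$ and $N(f_m)\to0$. A subsequence converges to some $f$ weakly in $\Hs$ and strongly in $L^2$. Then $f_m\to f$ and $\wh{f_m}\to\wh f$ pointwise, so $f|_\Lambda=0$ and $\wh f|_M=0$. By Fatou's lemma and \eqref{eq:apriori}, $T_f(t_k)\lesssim e^{-ct_k}$. Proposition \ref{prop:gauss} shows that $f=0$. Using \eqref{eq:apriori} again, we reach the contradiction
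\[
1=\|f_m\|_\Hs\lesssim\|f_m\|_2+T_{f_m}(t_{k_0})\to0 .
\]

By the claim, the map $(f|_\Lambda,\wh f|_M)\mapsto f$ is well defined and bounded from a subspace of the weighted $\ell^2$ space with norm $N$ into $\Hs$. As in \cite{KNS}, extend it to the whole space by continuity and orthogonal projection. Let $a_\lambda$ and $b_\mu$ be the images of the coordinate vectors. Then $\|a_\lambda\|_\Hs\lesssim(1+|u(\lambda)|)^{K+1}$, similarly for $b_\mu$, and \eqref{eq:formula} holds with convergence in $\Hs$. \qed

\section{Schwartz functions with dense zeros}\label{sec:negative}

We construct $f$ as the sum of two lacunary series. The first consists of wide, rapidly oscillating terms and produces the zeros of $f$. The second consists of narrow bumps inside the prescribed gaps. The Fourier transform exchanges the two roles.

\subsection{Sign changes of a lacunary series}
Let $0<\kappa<1$, take $\Phi$ and $\eta$ from Lemma \ref{lem:Phi}, and put $c_0=\eta^\kappa/8$.

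\begin{lemma}\label{lem:signs}
Let $(R_i)$, $(Q_i)$, $(m_i)$, $i\ge1$, be positive sequences such that
\[
R_{i+1}\ge R_i/\eta,\qquad Q_{i+1}\ge4Q_i,\qquad m_i\ge1/c_0,
\]
and such that $w_i=m_iR_i^{-\kappa}$ is nonincreasing. Put $R_0=0$ and
\[
h_i=\exp\Big(-c_0\sum_{l<i}m_l\Big),\qquad\phi_i(x)=\Phi(x/R_i)^{\lceil m_i\rceil}\cos(2\pi Q_ix).
\]
Then $F=\sum_ih_i\phi_i$ is continuous and has a zero in every interval of length $2/Q_i$ contained in $[R_{i-1},R_i]$.
\end{lemma}

\begin{proof}
Since $h_{i+1}\le h_i/e$, the series converges uniformly. Write $\psi_i(x)=\Phi(x/R_i)^{\lceil m_i\rceil}\ge0$. We first show that on $[R_{i-1},R_i]$ the terms of index less than $i$ are dominated by a single later term.

Let $x\in[R_{i-1},R_i]$, and let $k\ge1$ be the least index with $x\le\eta R_k$. Then $k\in\{i,i+1\}$ and
\[
\psi_k(x)\ge\exp(-w_kx^\kappa/4)>0 .
\]
Let $1\le l<i$. Then $x\ge R_l$, so $\psi_l(x)\le\exp(-w_lx^\kappa)$. Also $R_{k-1}<x/\eta$ and $R_{r+1}^\kappa\ge2R_r^\kappa$ for all $r$. Therefore
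\[
\log\frac{h_l}{h_k}=c_0\sum_{l\le r<k}w_rR_r^\kappa\le2c_0w_lR_{k-1}^\kappa\le\frac{w_lx^\kappa}4 .
\]
As $w_k\le w_l$, these three estimates give $h_l\psi_l(x)\le e^{-w_lx^\kappa/2}h_k\psi_k(x)$. Moreover
\[
w_lx^\kappa=m_l(x/R_l)^\kappa\ge8\cdot2^{i-1-l}.
\]
Summing over $l$, we obtain
\begin{equation}\label{eq:dominate}
\sum_{l<i}h_l\psi_l(x)\le\tfrac14h_k\psi_k(x).
\end{equation}

Next we use the usual nested interval argument for lacunary frequencies. Fix a sign. Any closed interval of length $4/(3Q)$ contains a closed interval of length $1/(3Q)$ on which $\pm\cos(2\pi Qx)\ge1/2$. Since $Q_{l+1}\ge4Q_l$, an interval of length $2/Q_i$ contains a point $x_\pm$ with
\[
\pm\cos(2\pi Q_lx_\pm)\ge\tfrac12\qquad\text{for all }l\ge i .
\]
If the interval lies in $[R_{i-1},R_i]$, then \eqref{eq:dominate} gives $\pm F(x_\pm)\ge\frac14h_k\psi_k(x_\pm)>0$. So $F$ vanishes between $x_+$ and $x_-$.
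\end{proof}

\subsection{Selection of scales}
Lemma \ref{lem:signs} requires some regularity of $(m_i)$. It can be arranged by discarding scales, with no essential loss in the partial sums of $L$.

\begin{lemma}\label{lem:select}
Let $L$ be unbounded with $L_j=O(2^{\gamma j})$. Let $\nu>\gamma\ge0$, $L_*\ge1$, and let $s,k_1$ be positive integers. There are indices $k_1\le j_1<j_2<\cdots$ and a constant $C$ such that:
\begin{enumerate}
\item[(a)] $j_{i+1}\ge j_i+s$ and $L_{j_i}\ge L_*$;
\item[(b)] $2^{-\nu j_i}L_{j_i}$ is nonincreasing in $i$;
\item[(c)] $\sum_{j\le J}L_j\le CJ+C\sum_{j_i\le CJ}L_{j_i}$ for all $J\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $j$ eligible if $L_j\ge L_*$. There are infinitely many eligible indices, and $2^{-\nu j}L_j\to0$. Inductively, let $j_i$ maximize $2^{-\nu j}L_j$ among the eligible $j\ge k_i$, and put $k_{i+1}=j_i+s$. Then (a) and (b) hold.

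If $j\in[k_i,k_{i+1})$ is eligible, then
\[
1\le L_j\le2^{\nu(j-j_i)}L_{j_i}\lesssim2^{\nu j-(\nu-\gamma)j_i}.
\]
Hence the sum of $L_j$ over these $j$ is $O(L_{j_i})$, and $j_i=O(j)$ for each of them. The indices $j\le J$ that are ineligible or less than $k_1$ contribute $O(J)$. This proves (c).
\end{proof}

\subsection{The construction}\label{sec:construction}
Let $A,B,\theta,L,I_j,\Omega$ be as in Theorem \ref{thm:construct}. For now, instead of the divergence of the means, assume only that $L$ is unbounded. By \eqref{eq:growth} we can fix $\kappa<1$ with $\nu:=\kappa/\max(p,q)>\gamma$. This determines $\Phi$, $\eta$ and $c_0$.

With $(j_i)$ from Lemma \ref{lem:select} and constants $\sigma,\beta>0$, set
\[
m_i=\beta L_{j_i},\qquad R_i=\sigma2^{j_i/p},\qquad\widetilde R_i=\sigma2^{j_i/q}.
\]
Let $Q_i$ be the midpoint of $v^{-1}(I_{j_i})$, and $\widetilde Q_i$ the midpoint of $u^{-1}(I_{j_i})$. Thus $Q_i\asymp2^{j_i/q}$ and $\widetilde Q_i\asymp2^{j_i/p}$, with constants depending only on $p,A,B$. Define $h_i,\phi_i,F$ from $(R_i,Q_i,m_i)$ as in Lemma \ref{lem:signs}. Define $\widetilde\phi_i,\widetilde F$ from $(\widetilde R_i,\widetilde Q_i,m_i)$ in the same way; the heights $h_i$ are unchanged.

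We choose the parameters in the following order, each time imposing also the corresponding condition on the quantities with a tilde.

\begin{enumerate}
\item Since $u'(R_i)=pA\sigma^{p-1}2^{j_i/q}$, we can take $\sigma$ so small that $u'(R_i)\le\theta Q_i/4$, whatever the indices $j_i$ are.
\item The spectrum of $\phi_i$ lies within $O(\lceil m_i\rceil/R_i)$ of $\pm Q_i$. When $m_i\ge1$, this distance is $O(\beta\sigma^{-1}L_{j_i}2^{-j_i/p})$. On the other hand, $|v^{-1}(I_j)|\gtrsim L_j2^{-j/p}$. Take $\beta$ so small that this spectrum lies in $\pm v^{-1}(I_{j_i})$.
\item Put $L_*=\max(1,1/(c_0\beta))$, so that $m_i\ge1/c_0$. Take $s$ so large that $R_{i+1}\ge R_i/\eta$ and $Q_{i+1}\ge4Q_i$. Take $k_1\ge j_0$ so large that $u(R_1)>\theta$.
\end{enumerate}

By Lemma \ref{lem:select}(b) and the choice of $\nu$, both $m_iR_i^{-\kappa}$ and $m_i\widetilde R_i^{-\kappa}$ are nonincreasing. So Lemma \ref{lem:signs} applies to $F$ and to $\widetilde F$.

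Let $I\subset(0,\infty)$ be an interval of length $\theta$. The points $u(R_i)$ are more than $\theta$ apart. Hence $u^{-1}(I)$ meets some $[R_{i-1},R_i]$ in an interval of length at least $\theta/(2u'(R_i))\ge2/Q_i$. The same reasoning applies to $\widetilde F$. We have shown that
\begin{equation}\label{eq:zeros}
F\circ u^{-1}\text{ and }\widetilde F\circ v^{-1}\text{ have a zero in every interval of length $\theta$ in }(0,\infty).
\end{equation}

Finally, define the real even Schwartz functions
\[
f_k=\sum_{i\le k}h_i\big(\phi_i+\wh{\widetilde\phi_i}\big),\qquad\text{so that}\qquad\wh{f_k}=\sum_{i\le k}h_i\big(\widetilde\phi_i+\wh{\phi_i}\big).
\]
By the choice of $\beta$,
\begin{equation}\label{eq:offgaps}
f_k=\sum_{i\le k}h_i\phi_i\ \text{ outside }u^{-1}(\Omega),\qquad\wh{f_k}=\sum_{i\le k}h_i\widetilde\phi_i\ \text{ outside }v^{-1}(\Omega).
\end{equation}
In particular $f_k(0)\ge h_1=1$.

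\begin{proof}[Proof of Theorem \ref{thm:construct}]
By Lemma \ref{lem:select}(c), $J^{-1}\sum_{j_i\le J}L_{j_i}\to\infty$. Taking $J=j_i-1$, we see that $h_i=O_N(2^{-Nj_i})$ for every $N$.

For each $n\ge0$, the function $x^n\phi_i(x)$ is $O_n(R_i^n)$ and has spectrum in $|\xi|\lesssim2^{j_i/q}$. By Bernstein's inequality, each Schwartz seminorm of $\phi_i$ grows at most like a power of $2^{j_i}$. The same holds for $\widetilde\phi_i$. Hence $f_k$ converges in $\Sw(\R)$ to a function $f$ with $f(0)\ge1$.

By \eqref{eq:offgaps}, $f=F$ outside $u^{-1}(\Omega)$ and $\wh f=\widetilde F$ outside $v^{-1}(\Omega)$. So \eqref{eq:zeros} provides the required zeros. If $p=q$ and $A=B$, then $\widetilde\phi_i=\phi_i$ and $\wh f=f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Sufficiency.} An $L$-perturbation has defect $3L$, so sufficiency in (ii) follows from Theorem \ref{thm:lower}(ii). Under the condition in (i), the lower bound in Theorem \ref{thm:lower}(i) is at least $c_f2^{-KJ}$ for a fixed $K$ and infinitely many $J$. No Schwartz function has such tails, so every $L$-perturbation is a uniqueness pair.

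\smallskip
\emph{Choice of nodes for the converse.} Suppose that the means of $L$ are unbounded. Choose $j_0\ge2$ with $L_j\le2^{j-1}$ for $j\ge j_0$. For these $j$, put
\[
y_j=3\cdot2^{j-1}+\tfrac12,\qquad I_j=[y_j-L_j/8,\ y_j+L_j/8].
\]
We push the positive integers away from the points $y_j$. If $|n-y_j|\le L_j/2$ for some $j\ge j_0$, which forces $n\in\Delta_j$, let
\[
n^*=y_j+\sgn(n-y_j)\Big(\frac{L_j}4+\frac{|n-y_j|}2\Big).
\]
Otherwise let $n^*=n$. Then $(n+1)^*-n^*\ge1/2$, and $|n^*-n|\le L_j/4$ for $n\in\Delta_j$. Every $n^*$ is at distance more than $L_j/4$ from $y_j$, so the intervals $[n^*-\frac18,n^*+\frac18]$ avoid $\Omega$.

Carry out the construction of \S\ref{sec:construction} with $\theta=1/4$. By \eqref{eq:zeros}, we can choose zeros $\lambda_n$ of $F$ and $\mu_n$ of $\widetilde F$ with
\[
|u(\lambda_n)-n^*|\le\tfrac18,\qquad|v(\mu_n)-n^*|\le\tfrac18 .
\]
Together with $\lambda_{-n}=-\lambda_n$ and $\mu_{-n}=-\mu_n$, these points form an $L$-perturbation $(\Lambda,M)$ with separation at least $1/4$.

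\smallskip
\emph{Necessity in} (i). If the means tend to infinity, the nonzero Schwartz function $f=\lim f_k$ satisfies $f|_\Lambda=0$ and $\wh f|_M=0$.

\smallskip
\emph{Necessity in} (ii). If the means are unbounded, Lemma \ref{lem:select}(c) shows that $j_k^{-1}\sum_{i\le k}L_{j_i}$ is unbounded. So, along a subsequence of indices $k$,
\begin{equation}\label{eq:subseq}
2^{Nj_k}h_{k+1}\to0\quad\text{for every }N .
\end{equation}
Let $\lambda\in\Lambda$. By \eqref{eq:offgaps} and $F(\lambda)=0$,
\[
|f_k(\lambda)|=\Big|\sum_{i>k}h_i\phi_i(\lambda)\Big|\le2h_{k+1}.
\]
For $|\lambda|\ge R_k$, \eqref{eq:offgaps} also gives $|f_k(\lambda)|\le2\exp(-|\lambda/R_k|^\kappa)$. Combining the two bounds,
\[
|f_k(\lambda)|\lesssim h_{k+1}^{1/2}\exp\big(-\tfrac12|\lambda/R_k|^\kappa\big)\qquad(\lambda\in\Lambda).
\]
The analogous estimate holds for $\wh{f_k}$ on $M$. The counting functions of $\Lambda$ and $M$ grow polynomially. Hence, by \eqref{eq:subseq}, along the subsequence
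\[
\sum_{\lambda\in\Lambda}(1+|\lambda|)^N|f_k(\lambda)|+\sum_{\mu\in M}(1+|\mu|)^N|\wh{f_k}(\mu)|\to0\quad\text{for every }N .
\]
Since $f_k(0)\ge1$, formula \eqref{eq:formula} cannot hold at $x=0$. \qed

\section{Applications of the main results}\label{sec:applications}

\subsection{Removing nodes: proof of Theorem \ref{thm:erase}}
(i) With $\alpha,\beta$ from \eqref{eq:KNS}, choose $A<1/(p\alpha)$ and $B<1/(q\beta)$ satisfying \eqref{eq:super}. For some $\delta>0$, all but finitely many gaps of $u(\Lambda)$ and $v(M)$ are at most $1-2\delta$. In maximal $\delta$-separated subsets, all but finitely many gaps are then at most $1$. So the pair has bounded defect.

After the removal it has defect $L_j=O(1)+d_j$, where $d_j$ counts the removed points whose images lie in $\Delta_j$. By hypothesis $\sum_{j\le J}d_j=O(J)$, and Theorem \ref{thm:lower}(ii) applies.

\smallskip
(ii) We may assume that $\omega$ is nondecreasing and at least $1$. Put
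\[
r_j=\min\big(u^{-1}(2^j),v^{-1}(2^j)\big),\qquad L_j=\min\big(j+1,\omega(r_j)\big).
\]
Then $L_j\to\infty$. Apply Theorem \ref{thm:construct} with any intervals $I_j$ of length $L_j$.

If $n\ge1$ and $[n-\theta,n+\theta]$ avoids $\Omega$, choose zeros $\lambda_n$ of $f$ and $\mu_n$ of $\wh f$ with $u(\lambda_n)$ and $v(\mu_n)$ in this interval. For the other $n\ge1$, put $\eps_n=\eps_n'=0$ and mark these nodes for removal. Extend by symmetry to $n<0$. The gap $I_j$ accounts for $O(L_j)$ marked nodes, all of modulus at least $r_j$. So the number of marked nodes in $[-r,r]$ is
\[
O\Big(\sum_{r_j\le r}L_j\Big)=O(\omega(r)\log r),
\]
and $f$, $\wh f$ vanish at all the unmarked ones. \qed

\subsection{Uniqueness without interpolation}
Lysen \cite{Ly1} mentions, for the space $\Hs$, that a uniqueness pair might fail to be an interpolation pair. For the Schwartz space this does occur, even far above the critical density.

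\begin{corollary}
For all $A,B$ satisfying \eqref{eq:super}, there is a uniqueness pair \eqref{eq:nodes}, with $u(\Lambda)$ and $v(M)$ separated and $\eps_n,\eps'_n=O(\log^2(2+|n|))$, that carries no interpolation formula.
\end{corollary}

\begin{proof}
Take $L_j=j^2$ along a sufficiently sparse sequence of positive integers $j$, and $L_j=1$ otherwise. The means have finite lower limit and infinite upper limit. Apply both parts of Theorem \ref{thm:main}.
\end{proof}

\subsection{Perturbations of power size}
Larger perturbations are admissible for functions with faster decay, and the relation between the two exponents is exact.

\begin{corollary}
Assume \eqref{eq:super}, let $0<\gamma<\min(1/p,1/q)$, and put $L_j=2^{\gamma j}$. Let $\Sw_K$ consist of the Schwartz functions with
\[
f(x)=O(e^{-K|x|^{\gamma p}}),\qquad\wh f(\xi)=O(e^{-K|\xi|^{\gamma q}}).
\]
For every $L$-perturbation there is $K$ such that the samples $f|_\Lambda$, $\wh f|_M$ determine $f\in\Sw_K$. For some $L$-perturbation and some $K>0$, they do not.
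\end{corollary}

\begin{proof}
The lower bound in Theorem \ref{thm:lower}(i) is at least $c_f\exp(-C2^{\gamma J})$. This is incompatible with $f\in\Sw_K$ when $K$ is large, which proves the first assertion.

For the second, take the function $f$ from the proof of Theorem \ref{thm:main}(i). For this $L$, the proof of Lemma \ref{lem:select} gives $j_{i+1}=j_i+s$, so $h_i\lesssim\exp(-c2^{\gamma j_i})$. By \eqref{eq:dominate}, $|F|\le3h_i$ on $[R_{i-1},R_i]$, where $|x|^p\lesssim2^{j_i}$. The function $h_i\wh{\widetilde\phi_i}$ is $O(h_i\widetilde R_i)$, and these functions have disjoint supports on which $|x|^p\asymp2^{j_i}$. Hence $f(x)=O(e^{-K|x|^{\gamma p}})$ for some $K>0$. The bound for $\wh f$ is symmetric.
\end{proof}

\subsection{Sets with growing gaps}
The next statement is a partial converse to the theorem of Kulikov, Nazarov and Sodin. It involves no assumption on density.

\begin{corollary}
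Let $\Lambda\subset\R$ be discrete, and let $G_j$ be the length of the longest subinterval of $(2^j,2^{j+1})$ containing no point $\lambda^2$, $\lambda\in\Lambda$. Suppose that $G_j\to\infty$. Then for every $\theta>0$ there is a nonzero even Schwartz function $f=\wh f$ with the following property: for each $\lambda\in\Lambda$ there is a real zero $\lambda'$ of $f$ with $|\lambda'^2-\lambda^2|\le\theta$.
\end{corollary}

\begin{proof}
Take $p=q=2$ and $A=B=1$. For large $j$, let $I_j$ be the closed interval of length $L_j=\min(j,G_j/2)$ concentric with the longest free interval. Then $(\lambda^2,\lambda^2+\theta)$ avoids $\Omega$ for all $\lambda\in\Lambda$, provided that $j_0$ is large. Apply Theorem \ref{thm:construct}.
\end{proof}

By the Chinese remainder theorem, this applies to $\{\pm c\sqrt n:n\text{ squarefree}\}$ for every $c>0$.

\section{Comments and remarks}\label{sec:comments}

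\subsection{Densities and the growth assumption}
Suppose that $u(\Lambda)$ and $v(M)$ are separated and have lower uniform density greater than $1$. Then the defect is bounded, so under \eqref{eq:super} the pair carries an interpolation formula. Beurling--Malliavin density cannot take the place of uniform density here. Indeed, the counterexamples in Theorem \ref{thm:main} satisfy Redheffer's condition, so their images under $u$ and $v$ have the same Beurling--Malliavin density as $\Z$.

Assumption \eqref{eq:growth} is used only for necessity in Theorem \ref{thm:main}; sufficiency needs just $L_j=o(2^j)$. For nondecreasing $L$ it can be dropped, since an unbounded $L$ may be replaced by $\min(L_j,j+1)$. In that case both criteria say that $L$ is bounded.

\subsection{The critical density}
Our positive results use the strict inequality \eqref{eq:super}, and the constant in Lemma \ref{lem:sampling} blows up as $\rho\to1$. They do not address the conjectures of \cite[Section 6]{RS}, which concern small perturbations of the critical nodes $\sqrt n$ for even functions.

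For $p=q=2$, the hypothesis $AB>1$ cannot be removed from Theorem \ref{thm:main}, because even the unperturbed nodes then fail to be a uniqueness pair. If $A=B=1$, the function $\sin(\pi x^2)/\sinh(\pi x)$ and its Fourier transform vanish at all of them \cite{RV}. The case $AB=1$ follows by dilation, and the case $AB<1$ is in \cite{KNS}.

\subsection{Removing unperturbed nodes}
The pair in Theorem \ref{thm:erase}(ii) is arbitrarily close to the unperturbed one, but the proof uses the freedom to move each node to a nearby zero. We do not know what happens without that freedom.

\begin{question}
Let $A>1$. How many of the exact nodes $\pm\sqrt{n/A}$ in $[-r,r]$ can be removed, in an arbitrary way and on both sides, without losing uniqueness? Is a positive power of $r$ admissible?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adve}
\textsc{A. Adve,} \emph{Density criteria for Fourier uniqueness phenomena in $\mathbf R^d$}, arXiv:2306.07475.

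\bibitem{BBRSS}
\textsc{D. Berghaus, A. Bondarenko, D. Radchenko, K. Seip and Q. Sun,} \emph{The basis functions of Fourier interpolation}, arXiv:2512.18677.

\bibitem{BM}
\textsc{A. Beurling and P. Malliavin,} \emph{On the closure of characters and the zeros of entire functions}, Acta Math. \textbf{118} (1967), 79--93.

\bibitem{BS}
\textsc{A. Bondarenko and K. Seip,} \emph{Fourier-invariant functions with dense zero sets}, arXiv:2608.13468.

\bibitem{Hor}
\textsc{L. H\"ormander,} \emph{A uniqueness theorem of Beurling for Fourier transform pairs}, Ark. Mat. \textbf{29} (1991), 237--240.

\bibitem{KNS}
\textsc{A. Kulikov, F. Nazarov and M. Sodin,} \emph{Fourier uniqueness and non-uniqueness pairs}, J. Math. Phys. Anal. Geom. \textbf{21} (2025), 84--130.

\bibitem{Ly1}
\textsc{T. K. Lysen,} \emph{Critical and asymmetric Fourier uniqueness pairs}, arXiv:2509.17600.

\bibitem{Ly2}
\textsc{T. K. Lysen,} \emph{Discrete Pauli pairs}, arXiv:2605.23079.

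\bibitem{RV}
\textsc{D. Radchenko and M. Viazovska,} \emph{Fourier interpolation on the real line}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

\bibitem{RS1}
\textsc{J. P. G. Ramos and M. Sousa,} \emph{Fourier uniqueness pairs of powers of integers}, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1910.04276.

\bibitem{RS}
\textsc{J. P. G. Ramos and M. Sousa,} \emph{Perturbed interpolation formulae and applications}, arXiv:2005.10337.

\bibitem{RSt}
\textsc{J. P. G. Ramos and M. Stoller,} \emph{Perturbed Fourier uniqueness and interpolation results in higher dimensions}, J. Funct. Anal. \textbf{282} (2022); arXiv:2103.12015.

\bibitem{Red}
\textsc{R. Redheffer,} \emph{Two consequences of the Beurling--Malliavin theory}, Proc. Amer. Math. Soc. \textbf{36} (1972), 116--122.

\end{thebibliography}
\end{document}
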